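\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\db}[1]{\operatorname{D}^{\operatorname{b}}(\operatorname{coh}#1)}
\newcommand{\gm}{\mathbb G_m}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\hZ}{\widehat{\mathcal Z}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\numberwithin{equation}{section}

\title[Batyrev--Nill beyond reflexive polytopes]{The Batyrev--Nill equivalence beyond reflexive polytopes}
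\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Favero and Kelly proved that two complete splittings of a reflexive Gorenstein cone give derived equivalent Calabi--Yau complete intersections. We extend this to balanced pairs of Cayley structures on any lattice polytope, to arbitrary projective toric orbifolds, and to every Kodaira dimension. The complete intersections need only be minimal and satisfy a transversality condition along the base loci. If just one of them is minimal, its derived category embeds in that of the other.
\end{abstract}

\maketitle

\section{Introduction}

A Calabi--Yau manifold can have several mirrors. Homological mirror symmetry \cite{Kon} identifies the derived category of each with the same Fukaya category, so they should all be derived equivalent. In the construction of Batyrev and Borisov \cite{BB}, several mirrors appear when a polytope has more than one Cayley structure. The monomials of one Laurent polynomial can then be sorted into a system of equations in more than one way. Batyrev and Nill \cite{BN} conjectured that the resulting complete intersections are derived equivalent, and Favero and Kelly \cite{FK} proved it.

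Monomials can be sorted in this way for polytopes which have nothing to do with mirror symmetry, and the equations can be compactified in any toric variety. The prediction then comes from birational geometry. According to Bondal, Orlov and Kawamata, birational minimal models should be derived equivalent, and a minimal model should have the smallest derived category in its birational class (see \cite{Kaw02}). We prove both predictions for such complete intersections.

\subsection{Results}
Let $\kappa$ be an algebraically closed field of characteristic zero, and let $M,N$ be dual lattices. Fix a finite set $A\subseteq M$ which spans $M_\R$ and lies on a hyperplane $\la-,\delta\ra=1$ with $\delta\in N$. For instance, $A$ can be the set of lattice points of any lattice polytope, placed at height one. Put $\sigma=\op{Cone}(A)$.

A \textsf{splitting} is a set $E$ of nonzero vectors in $\sigma^\vee\cap N$ with sum $\delta$. It partitions $A$ into the sets $A_e=\{m\in A\mid\la m,e\ra=1\}$. Choose coefficients $c\in\kappa^A$ and any projective simplicial fan $\Sigma$ for the lattice $N/\mathbb ZE$. The Laurent polynomials $\sum_{m\in A_e}c_m\chi^m$ homogenize to equations $f_e$ on the Cox stack $\cX_\Sigma$. Let $Z$ be their common zero locus. A second choice $(E',\Sigma')$, with the same $c$, gives $Z'\subseteq\cX_{\Sigma'}$.

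\begin{theorem}[Favero--Kelly \cite{FK}]\label{FK}
Suppose that $\sigma$ is a reflexive Gorenstein cone of index $|E|=|E'|$. Suppose that $\Sigma$ refines the normal fan of $\sum_e\op{Conv}(A_e)$ without adding rays, and likewise for $\Sigma'$. If $Z$ and $Z'$ have the expected dimension, then $\db{Z}\cong\db{Z'}$.
\end{theorem}

For general $c$, these stacks are also birational, by work of Li \cite{Li} and Clarke \cite{Cla}. Theorem~\ref{FK} has been extended to Clifford double mirrors \cite{BL}, and to comparisons between complete intersections of nef divisors governed by $\mathbb Q$-Gorenstein cones \cite{FK18}. Doran, Favero and Kelly \cite{DFK} compare toric compactifications of one anticanonical hypersurface. Kelly and Malter \cite{KM} give sufficient criteria for exoflops to yield equivalences between Calabi--Yau complete intersections. Toroidal birational maps were treated by Kawamata \cite{Kaw05}. In these works the equivalence comes from a condition on the canonical class of an ambient toric variety or toric chart.

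We make no such assumption. We use the following three conditions, of which the last two are made precise in Section~\ref{sec:prelim}.
\begin{itemize}
\item The splittings $E,E'$ are \textsf{balanced} if some point $m_0$ in the interior of $\sigma$ has $\la m_0,e\ra=1$ for all $e\in E\cup E'$. This always holds when $E=E'$.
\item $Z$ is \textsf{admissible} if it has the expected dimension, has no component in a base locus of the equations, and is cut out transversally along these base loci. Arbitrary singularities are allowed elsewhere. A smooth $Z$ of the expected dimension is admissible if its components meet the torus.
\item $Z$ is \textsf{minimal} if $K_Z$ is nef and its stabilizers satisfy the Reid--Tai condition. For a smooth variety, this just says that $K_Z$ is nef.
\end{itemize}
We also allow a base. Let $S$ be a projective toric variety, with toric morphisms from $\cX_\Sigma$ and $\cX_{\Sigma'}$ induced by one homomorphism from $N$. Then $Z$ is \textsf{minimal over $S$} if nefness is required only on curves contracted in $S$. The main case is that $S$ is a point.

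\begin{theorem}[=Theorem~\ref{main}]\label{intro}
Let $E,E'$ be balanced. Suppose that $Z$ and $Z'$ are admissible and that $Z$ is minimal over $S$.
\begin{enumerate}[a)]
\item There is a fully faithful functor $\db{Z}\to\db{Z'}$.
\item If $Z'$ is also minimal over $S$, then $\db{Z}\cong\db{Z'}$.
\item For general $c$, these functors induce a birational map $Z\dashrightarrow Z'$ on structure sheaves of points.
\end{enumerate}
\end{theorem}

Part b) contains Theorem~\ref{FK}, including its singular and nonreduced cases (Example~\ref{ex:FK}). The cone need not be reflexive, the equations need not have nef or Cartier degrees, and the ambient adjoint class need not even be effective. The relative form covers flops of uniruled varieties as well. Part c) ties the equivalence to the birational map of Li and Clarke, which the proof in \cite{FK} does not see. Balance, transversality and minimality cannot be dropped from part b) (Remark~\ref{sharp}). In connection with part a), note that an inequality of canonical divisors does not give an embedding in general \cite{ZZ}.

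As in \cite{FK}, we place $Z$ and $Z'$ in two phases of one Landau--Ginzburg model. There are three new difficulties. The walls between the phases need not be crepant. Crossing a wall can destroy $Z$ altogether (Example~\ref{ex:linear}). Finally, $Z$ and $Z'$ account for only part of the critical locus. The main step is a dimension count, Lemma~\ref{count}. It shows that a $K$-negative wall can meet a minimal $Z$ only if some of the equations form a linear system which can be eliminated. We then prove that the eliminations for $Z$ and for $Z'$ end in the same smaller model. There the two phases are joined by crepant walls, and we identify the correct summands by following one general point.

\subsection{Plan of the Paper}
Section~\ref{sec:prelim} sets up the complete intersections and their common model. Section~\ref{sec:fact} recalls factorization categories, and Section~\ref{sec:git} treats their behavior under variation of GIT. Section~\ref{sec:flow} contains the dimension count and the elimination procedure. Section~\ref{sec:proof} proves the theorem and discusses its hypotheses.

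\section{Preliminaries}\label{sec:prelim}

\subsection{Admissible and Minimal Complete Intersections}
Each $A_e$ is nonempty, so $E$ is part of a basis of $N$. Every primitive ray generator of $\Sigma$ has a unique lift $v\in N$ with $\min_{m\in A_e}\la m,v\ra=0$ for all $e\in E$. Write $\Sigma(1)$ for the set of these lifts. Then
\[
f_e=\sum_{m\in A_e}c_m\prod_{v\in\Sigma(1)}x_v^{\la m,v\ra}
\]
is a section of a line bundle $\cO(D_e)$ on $\cX_\Sigma$. A \textsf{base point} of $f_e$ is a point where all the monomials indexed by $A_e$ vanish.

\begin{definition}
We call $Z$ \textsf{admissible} if:
\begin{enumerate}[i.]
\item $Z$ is nonempty of pure codimension $|E|$, and no irreducible component consists of base points of some $f_e$;
\item at each $p\in Z$, those $f_e$ which have $p$ as a base point have linearly independent differentials.
\end{enumerate}
\end{definition}

Let $\mu_d\hookrightarrow\op{Aut}(p)$ be an embedding, with $p\in Z$ and $d>1$. Suppose it has weights $a_i$ on $T_p\cX_\Sigma$ and $b_e$ on $\cO(D_e)|_p$. Its \textsf{age} is $\sum\{a_i/d\}-\sum\{b_e/d\}$, where braces denote fractional parts. The age is determined by the tangent complex of $Z$ at $p$, so it is intrinsic to $Z$.

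\begin{definition}
We call $Z$ \textsf{minimal over $S$} if all ages are at least $1$ and $K_Z$ has nonnegative degree on every curve contracted in $S$.
\end{definition}

For smooth $Z$, the age condition is the Reid--Tai criterion. It says that $Z$ has trivial stabilizers in codimension one and that its coarse space has canonical singularities.

\begin{example}\label{ex:FK}
In the setting of Theorem~\ref{FK}, the degree element of $\sigma$ serves as $m_0$. There are no base points, so expected dimension implies admissibility. The canonical class is trivial. A stabilizer acts trivially on each $\cO(D_e)$, and faithfully with determinant one on $T_p\cX_\Sigma$, so ages are positive integers. Thus $Z$ and $Z'$ are minimal.
\end{example}

\subsection{The Common Model}
We let the coefficients vary in an affine open neighborhood $P\subseteq\kappa^A$ of $c$, which we will shrink finitely many times. Put
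\[
\nu=E\cup E'\cup\Sigma(1)\cup\Sigma'(1),\qquad V=P\times\A^\nu,\qquad G=\op{Hom}(\mathbb Z^\nu/M,\gm).
\]
Let $\beta_v$ be the weight of the coordinate $x_v$, and put $x^m=\prod_{v\in\nu}x_v^{\la m,v\ra}$. The $G$-invariant function $W=\sum_{m\in A}c_mx^m$ can be written as
\[
W=\sum_{e\in E}x_ef_e=\sum_{e\in E'}x_ef'_e,
\]
where $f_e$ is now a polynomial in the variables indexed by $\nu\setminus E$.

Let $U\subseteq V$ be the set of points whose vanishing coordinates outside $E$ index the rays of a cone of $\Sigma$. By Section 5 of \cite{FK}, $[U/G]$ is the total space of $\bigoplus\cO(-D_e)$ over $P\times\cX_\Sigma$. Define
\[
\hZ=\{x_e=f_e=0\text{ for all }e\in E\}\cap U,\qquad\cZ=[\hZ/G].
\]
Then $\cZ$ is proper over $P$, with fiber $Z$ over $c$. Primes denote the same objects for $E'$.

From now on $Z$ and $Z'$ are admissible. At $p\in\hZ$, consider the linear map
\begin{equation}\label{jac}
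\kappa^E\to\kappa^A\oplus T_p^*\A^{\nu\setminus E},\qquad (x_e)\mapsto\Big((x^m)_{m\in A},\ \sum_ex_e\,df_e\Big).
\end{equation}
It is injective exactly when condition ii holds at $p$. It is also the transposed Jacobian of $(f_e)$ with respect to all variables, including the coefficients. After shrinking $P$, it is therefore injective everywhere and $\hZ$ is smooth. Away from the base points, $\hZ$ is open in a vector bundle over an irreducible variety. By condition i we may thus also assume that $\hZ$ is irreducible. Its subset $\hZ^\circ$, where $x_v\ne0$ for all $v\notin E$, is dense.

Let $\Delta_S$ be the polytope of a very ample divisor on $S$, pulled back to $M_\R$, and put $h(v)=-\min\la\Delta_S,v\ra$. The lattice points $m$ of this polytope give monomials $\prod x_v^{\la m,v\ra+h(v)}$ of a common weight $H$. We call them the \textsf{$S$-monomials}. They involve no variable from $E\cup E'$, have no common zero on $U$ or $U'$, and define the two maps to $S$.

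\subsection{Blocks}
Write $y$ for the coordinates on $P$ together with the $x_v$ for $v\notin E\cup E'$. Join $e\in E\setminus E'$ to $e'\in E'\setminus E$ if $A_e\cap A_{e'}\neq\emptyset$. The connected components of this graph are the \textsf{blocks} $I_j\sqcup I'_j$, where $I_j\subseteq E$ and $I'_j\subseteq E'$. There are matrices $B_j(y)$ with
\[
W=\sum_{e\in E\cap E'}x_ef_e(y)+\sum_jx_{I_j}^{\mathsf T}B_j(y)\,x_{I'_j}.
\]
Since $A$ spans $M_\R$, the vectors in $I_j$ and those in $I'_j$ have the same sum. Hence $G$ has a cocharacter $\lambda_j$ with weight $1$ on $I'_j$, weight $-1$ on $I_j$, and weight $0$ elsewhere.

From now on $E,E'$ are balanced. The next lemma adapts the birationality argument of \cite{Li,Cla}. The use of the Perron--Frobenius theorem comes from \cite{Cla}.

\begin{lemma}\label{blocks}
\begin{enumerate}[a)]
\item We have $|I_j|=|I'_j|$, and every nonempty proper subset of $I_j$ has more neighbors than elements.
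\item At a general point $z\in\hZ^\circ$, each $B_j(y)$ has corank one, and its left and right null vectors have no zero entries. There is a general point $z'\in\hZ'^\circ$ with the same $y$. The rule $z\mapsto z'$ defines a birational map $\cZ\dashrightarrow\cZ'$ over $P\times S$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $m_0=\sum t_mm$ with all $t_m$ positive and rational. Let $Q_j$ be the $I_j\times I'_j$ matrix with entries $\sum_{m\in A_e\cap A_{e'}}t_m$. Its row and column sums are $1$, and its positive entries are the edges of the block. Thus it is square, and a set of rows has at least as many neighbors as elements. Equality for a nonempty proper subset would disconnect the block. This proves a).

By Birkhoff's theorem there is a permutation matrix $\Pi_j$ supported on the edges. The matrix $\Pi_j^{-1}Q_j$ is doubly stochastic, and it is irreducible by a). By Perron--Frobenius, $Q_j-\Pi_j$ has corank one, with both null vectors equal to $(1,\dots,1)$.

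Set $x_v=1$ for $v\notin E$. Choose coefficients in $\kappa^A$ so that $B_j=Q_j-\Pi_j$ for all $j$ and $f_e=0$ for $e\in E\cap E'$. This gives a point with the stated properties in the irreducible vector bundle of which $\hZ^\circ$ is an open subset. The properties are open, so they hold at a general $z$. Define $z'$ by keeping $y$, taking left null vectors for the $x_{I_j}$, and setting the coordinates in $E'$ to zero.

The same argument applies to $E'$. So $\hZ^\circ$ and $\hZ'^\circ$ dominate the same subvariety of the $y$-space, and each general fiber is a single orbit of $\prod_j\lambda_j(\gm)$. This proves b).
\end{proof}

We fix such a pair $z,z'$, general enough for the finitely many open conditions that follow.

\section{Categories of Factorizations}\label{sec:fact}

We use factorizations in place of the categories of singularities of \cite{FK}. In this section $G$ is any diagonalizable group, $Y$ is an invariant open subset of $P\times\A^n$ or of $\A^n$, and $W$ is a $G$-invariant function. An additional $\gm$, the \textsf{$R$-charge}, acts diagonally and gives $W$ weight one.

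Let $\cD(Y)$ be the idempotent completion of the derived category of $G\times\gm$-equivariant coherent factorizations of $W$. We use the following standard facts (see \cite{Shi,BFK,Hir}).
\begin{itemize}
\item Morphisms are computed by \v Cech complexes of locally free representatives. Hence they satisfy Mayer--Vietoris for invariant open covers.
\item Restriction to an invariant open subset is essentially surjective up to summands.
\item Each $\partial W/\partial x_v$ acts locally by a null-homotopic map.
\end{itemize}
The \textsf{support} of an object is the complement of the largest invariant open set on which it vanishes. It lies in $\op{Crit}=\{\partial W/\partial x_v=0\text{ for all }v\}$. We call the points of this locus \textsf{critical}; no derivatives along $P$ are taken.

\begin{lemma}\label{split}
Suppose that $\op{Crit}\cap Y=\cC_1\sqcup\cC_2$, with both parts closed and invariant. Then $\cD(Y)$ is the orthogonal direct sum of the subcategories supported on $\cC_1$ and on $\cC_2$. The first is equivalent by restriction to $\cD(Y_1)$, for any invariant open $Y_1\subseteq Y$ with $Y_1\cap\op{Crit}=\cC_1$.
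\end{lemma}

\begin{proof}
The sets $Y_1$ and $Y\setminus\cC_1$ cover $Y$, and their intersection has no critical points. By Mayer--Vietoris, $\cD(Y)\to\cD(Y_1)\times\cD(Y\setminus\cC_1)$ is fully faithful. Every object of either factor is a summand of an object in the image. The functor is therefore an equivalence.
\end{proof}

\begin{theorem}[Isik, Shipman, Hirano \cite{Isi,Shi,Hir}]\label{ISH}
Let $Y=Y_0\times\A^r$ and $W=\sum u_if_i$, where the $R$-charge scales only the coordinates $u_i$ of $\A^r$. Suppose that the functions $f_i$ on $Y_0$ cut out a subscheme $\widehat Z$ of codimension $r$. Then pullback to $\widehat Z\times\A^r$ followed by pushforward to $Y$ is an equivalence $\db{[\widehat Z/G]}\cong\cD(Y)$.
\end{theorem}

This functor is local on $Y_0$. It sends the line bundle $\cO(\chi)$ of a character $\chi$ to the corresponding twist of the Koszul factorization.

\section{Torus Actions on Affine Space}\label{sec:git}

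For $\gamma\subseteq\nu$, put $V_\gamma=P\times\A^\gamma$. Let $G_\gamma$ be the image of $G$ in $\gm^\gamma$, let $W_\gamma$ be the restriction of $W$, and put $K_\gamma=-\sum_{v\in\gamma}\beta_v$. The projection of $q\in V$ to $V_\gamma$ is written $q_\gamma$. The $R$-charge has weight one on $E\cap\gamma$, or on $E'\cap\gamma$ when we work with $E'$.

A point $q\in V_\gamma$ is semistable for a real character $\theta$ of $G_\gamma$ exactly when $\theta$ lies in
\[
C(q)=\op{Cone}(\beta_v\mid q_v\ne0).
\]
A \textsf{wall} is a hyperplane spanned by weights. A character on no wall is \textsf{generic}, and the generic characters form the \textsf{chambers}. For generic $\theta$, let $\cD(\gamma,\theta)$ be the factorization category of $(V_\gamma^{ss}(\theta),G_\gamma,W_\gamma)$. Let $\cD_c(\gamma,\theta)$ be that of the fiber over $c\in P$.

\subsection{Crossing a Wall}
Let $\theta_0$ lie on exactly one wall $\lambda^\perp$, where $\lambda$ is a primitive cocharacter. Let $\theta_\pm$ be nearby characters with $\pm\la\lambda,\theta_\pm\ra>0$. Write $V_\gamma=V_0\times V_+\times V_-$ according to the sign of the $\lambda$-weight, with $P$ included in $V_0$. From the cones $C(q)$ one reads off
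\[
V_\gamma^{ss}(\theta_0)=V_\gamma^{ss}(\theta_\mp)\sqcup\big(V_0^{ss}(\theta_0)\times V_\pm\big).
\]
Let $\pi$ be the map from this set to its GIT quotient. If $q$ is semistable on both sides, its $\pi$-fiber is its orbit. If $q\in V_0^{ss}(\theta_0)$, its $\pi$-fiber meets $V_0$ in its orbit, and meets $V_\gamma^{ss}(\theta_\pm)$ in $G_\gamma\cdot(\{q\}\times(V_\pm\setminus0))$.

\begin{theorem}[Ballard--Favero--Katzarkov, Halpern-Leistner]\label{wall}
If $\la\lambda,K_\gamma\ra\le0$, there is a fully faithful functor
\[
\Phi:\cD(\gamma,\theta_-)\to\cD(\gamma,\theta_+).
\]
It is an equivalence if $\la\lambda,K_\gamma\ra=0$. If $\la\lambda,K_\gamma\ra<0$, there is also a fully faithful functor $\Upsilon$ from the factorization category of $(V_0^{ss}(\theta_0),G_\gamma/\lambda(\gm),W|_{V_0})$ to $\cD(\gamma,\theta_+)$.

The same holds on each fiber over $P$, and the functors commute with restriction to fibers. They preserve the image of the support under $\pi$.
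\end{theorem}

\begin{proof}
The first paragraph is Theorem 3.5.2 of \cite{BFK}; see also \cite{HL}. The functor $\Phi$ lifts an object to the window of factorizations whose $\lambda$-weights along $V_0^{ss}$ lie in a fixed interval, and then restricts it. The functor $\Upsilon$ pulls back to $V_0^{ss}\times V_+$ and pushes forward.

Both constructions commute with restriction to a fiber over $P$. They also commute with restriction to $\pi^{-1}(O)$, for $O$ open and invariant under the $R$-charge, and the cited theorem applies there too. So an object vanishes over $O$ if and only if its image does. The image of a support under $\pi$ is closed, because the three quotient stacks are proper over the GIT quotient. The last claim follows.
\end{proof}

We say that one of these functors, or the inverse of one, \textsf{matches} a point $q$ of the source with a point $q'$ of the target if $\pi(q)=\pi(q')$ and every critical point of the source or target in this fiber lies in the orbit of $q$ or $q'$ respectively. In that case $q$ is in the support of an object exactly when $q'$ is in the support of its image. We use the same word for composites. If $q$ is semistable on both sides, then $\Phi$ matches $q$ with itself.

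\subsection{The Summand of a Complete Intersection}
Call $\gamma$ \textsf{$E$-closed} if each $f_e$ with $e\in E\cap\gamma$ involves only variables from $\gamma$.

\begin{definition}
Let $\gamma$ be $E$-closed and $\theta$ generic. The pair $(\gamma,\theta)$ \textsf{presents} $\cZ$ if the image $\hZ_\gamma$ of $\hZ$ in $V_\gamma$ is $\theta$-semistable, is open in $\{x_e=f_e=0\text{ for }e\in E\cap\gamma\}$, and the projection induces $\cZ\cong[\hZ_\gamma/G_\gamma]$.
\end{definition}

In this case $K_\gamma$ induces the canonical bundle of $\cZ$, by adjunction. The next lemma uses properness of the critical locus, as is done for smooth hypersurfaces in \cite{DFK}.

\begin{lemma}\label{summand}
If $(\gamma,\theta)$ presents $\cZ$, then $\cC=\op{Crit}\cap(\hZ_\gamma\times\A^{E\cap\gamma})$ is open and closed in $\op{Crit}\cap V_\gamma^{ss}(\theta)$. The objects supported on $\cC$ form orthogonal summands
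\[
\db{\cZ}\subseteq\cD(\gamma,\theta),\qquad\db{Z}\subseteq\cD_c(\gamma,\theta).
\]
\end{lemma}

\begin{proof}
The $f_e$ vanish on $\op{Crit}$, so $\cC$ is open in it. The map \eqref{jac} is injective at every point, and remains so on $\kappa^{E\cap\gamma}$. Its second component vanishes on $\cC$. So the invariant monomials $x^m$ give a closed embedding of $[\cC/G_\gamma]$ in $\cZ\times\A^A$. Thus $[\cC/G_\gamma]$ is proper over $P\times\A^A$. The stack $[V_\gamma^{ss}(\theta)/G_\gamma]$ is separated over the same base, so $\cC$ is closed. Now apply Lemma~\ref{split} and Theorem~\ref{ISH}.
\end{proof}

\begin{lemma}\label{start}
There is a $\theta$ such that $(\nu,\theta)$ presents $\cZ$, and such that $\theta$ and $H$ lie on the same side of every wall not containing $H$.
\end{lemma}

\begin{proof}
Pull back a strictly convex piecewise linear function on $\Sigma$ to $\varphi:N_\R\to\R$, and put
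\[
\theta=\sum_{v\in\nu}\varphi(v)\beta_v+\sum_{v\notin E\cup\Sigma(1)}\beta_v.
\]
Let $\tau$ be a maximal cone. Subtracting from $\varphi$ its linear part on $\tau$ does not change $\theta$. It expresses $\theta$ with positive coefficients in the basis $\{\beta_v\mid v\notin E\cup\tau(1)\}$. So $\theta$ is interior to $C(q)$ for all $q\in U$. These cones also contain $H$. Add a large multiple of $H$ to $\theta$ and perturb.
\end{proof}

\section{Moving toward the Canonical Class}\label{sec:flow}

\subsection{A Dimension Count}
Let $\gm$ act on $\A^n$ with weights $a_v$, and let $f_i$ be nonzero homogeneous polynomials of degrees $b_i$.

\begin{definition}\label{linear}
The action is \textsf{linear at $p$} if no $a_v$ is negative and the following holds. The variables of positive weight can be listed as $x_0,\dots,x_k$, and the equations of positive degree as $f_1,\dots,f_k$, so that
\[
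a_0=1,\qquad b_i=a_i\quad(1\le i\le k),\qquad J:=\det(\partial f_i/\partial x_l)_{1\le i,l\le k}\ne0\text{ at }p.
\]
\end{definition}

Here $J$ has degree zero, so it depends only on the variables of weight zero. By the graded Nakayama lemma, $x_0,f_1,\dots,f_k$ can replace $x_0,\dots,x_k$ as coordinates wherever $J\neq0$.

Let $\Lambda$ be the subspace where all variables of negative weight vanish. Let $p\in\Lambda$ be a common zero of the $f_i$ with finite stabilizer $\mu_d$. Fix the coordinates of nonpositive weight at their values at $p$. The remaining coordinates define a weighted projective stack $\PP$, containing the point $[p]$. The proof of the next lemma is a count of coefficients in the manner of Tsen's theorem.

\begin{lemma}\label{count}
Suppose that $\sum b_i<\sum a_v$ and that:
\begin{enumerate}[i.]
\item $[p]$ is an isolated common zero of the $f_i$ in $\PP$;
\item the $f_i$ of negative degree have independent differentials at $p$, and if there are any, then the common zero locus of all the $f_i$ is not contained in $\Lambda$ near $p$;
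\item if $d>1$, then $\alpha:=\sum\{-a_v/d\}-\sum\{-b_i/d\}\geq1$.
\end{enumerate}
Then the action is linear at $p$.
\end{lemma}

\begin{proof}
Put $x_v(s)=p_v$ for $a_v\le0$. For $a_v>0$ put
\[
x_v(s)=p_vs^{a_v/d}+\sum_{0\le l<a_v/d}\xi_{v,l}\,s^l,
\]
with unknown coefficients $\xi_{v,l}$. This is a polynomial, since $p_v=0$ unless $d\mid a_v$. If $b_i\le0$, then $f_i(x(s))=0$ automatically. If $b_i>0$, then $f_i(x(s))$ has degree less than $b_i/d$, because $f_i(p)=0$. Its vanishing therefore imposes $\lceil b_i/d\rceil$ equations on $\xi$.

A solution gives a rational curve in the zero locus in $\PP$ with value $[p]$ at $s=\infty$. By i this curve is constant, so $x(s)$ lies in the orbit closure of $p$. This closure is normalized by $u\mapsto(p_vu^{a_v/d})$. Hence $x_v(s)=p_vu(s)^{a_v/d}$ for a polynomial $u$, and comparing leading terms shows that $u$ is monic of degree one. Every such $u$ gives a solution. So the solution set has dimension one, and Krull's theorem gives
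\begin{equation}\label{pos}
\sum_{b_i>0}\lceil b_i/d\rceil-\sum_{a_v>0}\lceil a_v/d\rceil\ge-1.
\end{equation}

A homogeneous polynomial of negative degree vanishes on $\Lambda$. So $\partial_vf_i(p)\ne0$ implies $a_v\le b_i$. By ii there is an injection $i\mapsto v(i)$, defined on the equations of negative degree, with $a_{v(i)}\le b_i$. Therefore
\begin{equation}\label{neg}
\sum_{b_i<0}\lceil b_i/d\rceil-\sum_{a_v<0}\lceil a_v/d\rceil\ge0.
\end{equation}
Add the two inequalities and use $x=\lceil x\rceil-\{-x\}$. This gives
\[
0>\frac{\sum b_i-\sum a_v}{d}\ge\alpha-1.
\]
By iii we have $d=1$. It follows that $\sum b_i-\sum a_v=-1$ and that \eqref{pos} and \eqref{neg} are equalities.

Equality in \eqref{neg} forces every variable of negative weight to be some $v(i)$. The equations of negative degree vanish on $\Lambda$, have independent differentials, and their number is $\op{codim}\Lambda$. So they cut out $\Lambda$ near $p$. By ii there are no such equations, and hence no negative weights.

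Let $k$ be the number of equations of positive degree. For each of them, the coefficient of $s^{b_i-1}$ in $f_i(x(s))$ is the linear form $\sum_{a_v>0}\partial_vf_i(p)\,\xi_{v,a_v-1}$. If these forms were dependent, one equation on $\xi$ could be omitted. By equality in \eqref{pos}, the solution set would then have dimension at least two. So the matrix $(\partial_vf_i(p))_{b_i>0,\,a_v>0}$ has rank $k$. It kills the nonzero Euler vector $(a_vp_v)$, so it has at least $k+1$ columns. By i it has at most $k+1$.

Among the variables of positive weight which are nonzero at $p$, let $x_0$ have the least weight. By the Euler relation, the minor $J$ omitting $x_0$ is nonzero at $p$. Its degree is $a_0-1$, so the choice of $x_0$ forces $a_0=1$. A nonzero term of $J(p)$ lets us order the other variables so that $a_i\le b_i$. Since $\deg J=0$, these are all equalities.
\end{proof}

\subsection{The Flow}
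We now move the character toward the canonical class. Such paths occur in \cite{FKK}, and iterated passage to the fixed locus of a wall occurs in \cite{KS}. For nondegenerate hypersurfaces, minimal models were constructed from the ambient adjoint class in \cite{Ish,Bat}. The following example shows why the ambient class is not enough here.

\begin{example}\label{ex:linear}
Let $\cX$ be the blowup of $\PP^5$ at a torus fixed point, with Cox coordinates $y_0,\dots,y_4,x,x'$ and exceptional divisor $x'=0$. Take $f_1=x+x'\ell(y)$ and $f_2=g(y)$, where $\ell$ is a general linear form and $g$ a general quintic. Then $Z$ is a smooth quintic threefold, but $K_\cX+D_1+D_2$ is minus the exceptional divisor. Across the wall of $\cX\to\PP^4$, the variable multiplying $f_1$ is invertible. It equals $\partial W/\partial x$, so the factorization category is zero. The quintic survives only in the fixed locus of the wall.
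\end{example}

Fix $t\gg0$ and put $L_\gamma=K_\gamma+tH$. We take $t$ so large that $L_\gamma$ and $H$ lie strictly on the same side of every wall not containing $H$, for every $\gamma$ whose weights span a space containing $H$.

The \textsf{flow for $E$} starts at the pair $(\nu,\theta)$ of Lemma~\ref{start}. Given $(\gamma,\theta)$, perturb $\theta$ in its chamber and move it in a straight line toward $L_\gamma$. Before the endpoint, walls are met one at a time. Each wall $\lambda^\perp$ that is met contains $H$. If we orient it so that we arrive from the positive side, then $\la\lambda,K_\gamma\ra<0$. Put
\[
a_v=\la\lambda,\beta_v\ra\quad(v\in\gamma\setminus E),\qquad b_e=-\la\lambda,\beta_e\ra\quad(e\in E\cap\gamma).
\]
Then $b_e$ is the degree of $f_e$, and $\sum b_e<\sum a_v$. There are two cases.

\smallskip\noindent\emph{Crossing.} If $z_\gamma$ stays semistable, we cross the wall and continue. The functor $\Phi$ embeds the new category in the old one and matches $z_\gamma$ with itself.

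\smallskip\noindent\emph{Elimination.} Otherwise no $a_v$ is negative, since $z$ has no zero coordinate outside $E$. If $\lambda$ is not linear at $z_\gamma$, we say that the flow \textsf{fails}. If it is linear, we start again from $(\gamma_0,\theta_0)$. Here $\gamma_0\subsetneq\gamma$ indexes the variables of $\lambda$-weight zero, and $\theta_0$ is the point reached on the wall.

\smallskip
We record the effect of an elimination. As no $a_v$ is negative, $\gamma_0$ is $E$-closed and the $S$-monomials involve only variables from $\gamma_0$. The character $\theta_0$ is generic for $\gamma_0$, and lies on the same side as $H$ of the walls not containing $H$. By Definition~\ref{linear}:
\begin{equation}\label{torsor}
\parbox{0.82\textwidth}{over $\{J\ne0\}$, the zero locus of the $f_e$ in $\{x_E=0\}\setminus V_0$ is a $\lambda(\gm)$-torsor over the zero locus of the $f_e$ with $e\in E\cap\gamma_0$.}
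\end{equation}
The group $G_\gamma$ acts freely at $z_\gamma$, because an element fixing the variables outside $E$ and preserving $W_\gamma$ is trivial. Together with \eqref{torsor}, this gives $G_\gamma/\lambda(\gm)=G_{\gamma_0}$. So $\Upsilon$ embeds $\cD(\gamma_0,\theta_0)$ in the old category. The $f_e$ vanish at critical points, so by \eqref{torsor} it matches $z_{\gamma_0}$ with $z_\gamma$.

Unless it fails, the flow ends at a pair $(\gamma,\theta)$ for which $z_\gamma$ is semistable and $L_\gamma$ lies in the closure of the chamber of $\theta$. The flow for $E'$ is defined in the same way, using $z'$.

\begin{proposition}\label{minflow}
If $Z$ is minimal over $S$, then the flow for $E$ does not fail. After shrinking $P$, its final pair presents $\cZ$, the class $K_\cZ+tH$ is semiample, and every fiber of $\cZ\to P$ is minimal over $S$.
\end{proposition}

\begin{proof}
Suppose that $(\gamma,\theta_+)$ presents $\cZ$ and that we meet a wall. If the fiber of $\hZ_\gamma$ over $c$ is $\theta_-$-semistable, then so is all of $\hZ_\gamma$ after shrinking $P$, since $\cZ$ is proper over $P$. This step is a crossing, and $(\gamma,\theta_-)$ presents $\cZ$.

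Otherwise let $p$ be a point of that fiber which is not $\theta_-$-semistable. It lies in $V_0^{ss}\times(V_+\setminus0)$. We check the hypotheses of Lemma~\ref{count}. The preimage of $Z$ in $\PP$ is open and closed in the zero locus of the $f_e$. On a curve in this preimage, $H$ would have degree zero and $K_Z$ would have negative degree. Minimality excludes this, which gives i. If $b_e<0$, then $\Lambda$ consists of base points of $f_e$, so admissibility gives ii. Finally, $\alpha$ is the age of $\lambda^{-1}:\mu_d\hookrightarrow\op{Aut}(p)$, which gives iii.

So $\lambda$ is linear at $p$. In particular no $a_v$ is negative, so no point of $\hZ_\gamma$ is $\theta_-$-semistable. The same argument then shows that $\lambda$ is linear at every point of the fiber over $c$. Linearity is an open invariant condition, so it holds on all of $\hZ_\gamma$ after shrinking $P$. This step is an elimination, and $(\gamma_0,\theta_0)$ presents $\cZ$ by \eqref{torsor}.

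At the end $L_\gamma\in C(p)$ for all $p\in\hZ_\gamma$, so $K_\cZ+tH$ is semiample. Only finitely many elements of $G$ have fixed points on $\hZ$, and their fixed loci have closed images in $P$. An age depends only on the homomorphism $\mu_d\to G$. So the age condition holds on all of $\cZ$ after shrinking $P$ once more.
\end{proof}

\begin{proposition}\label{otherflow}
If $Z$ is minimal over $S$, then the flow for $E'$ does not fail either.
\end{proposition}

\begin{proof}
The stack $\cZ$ is smooth. By Proposition~\ref{minflow}, the geometric generic fiber of $\cZ$ over its image in $P\times S$ has a coarse space with canonical singularities and semiample canonical class. So its components are not uniruled. By Lemma~\ref{blocks}, the same holds for $\cZ'$.

Suppose that the flow for $E'$ meets a wall which destabilizes $z'_\gamma$. By \eqref{torsor}, the earlier eliminations did not change the birational type of $\cZ'$ over $P\times S$. Consider the projection from the torus part of the zero locus for $\gamma$ to that for $\gamma_0$. It is dominant, because the equations have independent coefficients. By generic smoothness, the $k$ equations of positive degree cut out $[z'_\gamma]$'s component $Y\subseteq\PP$ transversally at that point. The map to $P\times S$ factors through this projection, so $Y$ cannot be uniruled.

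Suppose that $\dim Y>0$. Dualizing the map from the Koszul complex to $\cO_Y$ gives a map
\[
\omega_Y=\mathcal Ext^k(\cO_Y,\omega_\PP)\to\cO_Y\Big(\sum b_e-\sum a_v\Big),
\]
which is generically an isomorphism. Composing with the trace gives a nonzero map from the canonical sheaf of the normalization of $Y$ to an anti-ample line bundle. So the anticanonical class of the normalized coarse space is ample plus effective. It is positive on a general complete intersection curve, and $Y$ is uniruled by \cite{MM}. This is a contradiction.

Thus $[z'_\gamma]$ is isolated. There are no negative weights and $d=1$, so Lemma~\ref{count} shows that $\lambda$ is linear at $z'_\gamma$.
\end{proof}

\subsection{Independence of the Splitting}

\begin{proposition}\label{same}
If neither flow fails, then they end at the same set $\gamma$. Each block is contained in $\gamma$ or disjoint from it, and
\begin{equation}\label{ycone}
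L_\gamma\in\op{Cone}(\beta_v\mid v\in\gamma\setminus(E\cup E')).
\end{equation}
\end{proposition}

\begin{proof}
Call $\eta\subseteq\nu$ \textsf{$E$-good} if it is $E$-closed and $L_\eta\in\op{Cone}(\beta_v\mid v\in\eta\setminus E)$. The final set of the flow for $E$ is $E$-good.

\emph{Every $E$-good set $\eta$ lies in this final set.} Suppose that $\eta\subseteq\gamma$ just before an elimination by $\lambda$. Since $\la\lambda,H\ra=0$ and no $a_v$ is negative, goodness gives $\la\lambda,K_\eta\ra\geq 0$. That is,
\begin{equation}\label{good}
\sum_{e\in\eta\cap E}b_e\ge\sum_{v\in\eta\setminus E}a_v.
\end{equation}
Fix the variables of weight zero at their values at $z$. By linearity, the equations of positive degree have independent linear parts. Those indexed by $\eta$ involve only variables from $\eta$. So there is an injection $e\mapsto v(e)\in\eta\setminus E$, defined on these equations, with $a_{v(e)}=b_e$. By \eqref{good}, every variable of positive weight in $\eta\setminus E$ is some $v(e)$.

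These equations therefore form a homogeneous coordinate system in those variables. As they vanish at $z$, so do the variables. But $z$ has no zero coordinate outside $E$. Hence $\eta$ contains no such variables or equations, and $\eta\subseteq\gamma_0$.

\emph{Every $E$-good set $\eta$ is $E'$-good.} The cocharacter $\lambda_j$ kills $H$ and is nonnegative on the weights outside $E$. So
\[
0\le\la\lambda_j,L_\eta\ra=|I_j\cap\eta|-|I'_j\cap\eta|.
\]
Since $\eta$ is $E$-closed, it contains all neighbors of $I_j\cap\eta$. By Lemma~\ref{blocks} a), the block is contained in $\eta$ or disjoint from it. It follows that $\eta$ is $E'$-closed. It also follows that $\la\lambda_j,L_\eta\ra=0$, so a nonnegative expression for $L_\eta$ in the weights of $\eta\setminus E$ uses no element of $I'_j$. This proves \eqref{ycone} for $\eta$, and $\eta$ is $E'$-good.

By symmetry, each of the two final sets contains the other.
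\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\begin{theorem}\label{main}
Let $E,E'$ be balanced. Suppose that $Z$ and $Z'$ are admissible and that $Z$ is minimal over $S$.
\begin{enumerate}[a)]
\item There is a fully faithful functor $\db{Z}\to\db{Z'}$.
\item If $Z'$ is also minimal over $S$, then $\db{Z}\cong\db{Z'}$.
\item If the hypotheses of a) or b) hold for one $c$, they hold for general $c$. For general $c$, the functor sends the structure sheaf of a general point of $Z$ to a shift of the structure sheaf of its image under the birational map of Lemma~\ref{blocks}.
\end{enumerate}
\end{theorem}

\begin{proof}
By Propositions~\ref{minflow}, \ref{otherflow} and~\ref{same}, the two flows end at pairs $(\gamma,\theta)$ and $(\gamma,\theta')$ with the same $\gamma$, and $(\gamma,\theta)$ presents $\cZ$. Number the blocks contained in $\gamma$ by $1,\dots,s$. The two $R$-charges on $V_\gamma$ differ by $\lambda_1+\dots+\lambda_s$. As in \cite{FK}, they are therefore exchanged by an automorphism of $G_\gamma\times\gm$, and they define the same categories.

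\emph{Step 1: there is an equivalence $\Theta:\cD(\gamma,\theta)\to\cD(\gamma,\theta')$ matching $z_\gamma$ with $z'_\gamma$.}

Take a ball around $L_\gamma$ which meets only walls through $L_\gamma$. These walls contain $H$ by the choice of $t$, so they contain $K_\gamma$. Every wall crossing in the ball is thus an equivalence. The chambers of $\theta$ and $\theta'$ both meet the ball.

For $0\le j\le s$, define $q_j\in V_\gamma$ as follows. It agrees with $z'$ on blocks $1,\dots,j$, with $z$ on the other blocks, and with both outside the blocks. Thus $q_0=z_\gamma$ and $q_s=z'_\gamma$. For $j\geq1$, let $o_j$ be obtained from $q_j$ by setting the coordinates of block $j$ to zero.

Every element of $G_\gamma$ preserves each monomial of $W_\gamma$. As the blocks are connected, an element fixing the $y$-coordinates lies in $\prod\lambda_j(\gm)$. So $q_j$ has trivial stabilizer, and $o_j$ has stabilizer $\lambda_j(\gm)$. Hence $C(q_{j-1})$ and $C(q_j)$ are full-dimensional, lie on opposite sides of $\lambda_j^\perp$, and share the facet $C(o_j)$. All these cones contain $L_\gamma$ by \eqref{ycone}.

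By convexity, the two chambers are joined by a path in the ball which runs through the interiors of $C(q_0),\dots,C(q_s)$ in turn. We can arrange that it passes from $C(q_{j-1})$ to $C(q_j)$ at a general point of $C(o_j)$, and that it meets walls one at a time.

A crossing inside $C(q_j)$ matches $q_j$ with itself. At the crossing of $C(o_j)$, the points over $\pi(o_j)$ on the two sides are obtained, up to $G_\gamma$, by adding to $o_j$ a nonzero vector $x_{I'_j}$ or $x_{I_j}$. Such a point can be critical only if this vector is a right or left null vector of $B_j(y)$. Since $B_j(y)$ has corank one, the crossing matches $q_{j-1}$ with $q_j$. Let $\Theta$ be the composite along the path.

\emph{Step 2: the functor.}

In case b), put $\Psi=\Theta$. Its target pair $(\gamma,\theta')$ presents $\cZ'$ by Proposition~\ref{minflow}. In case a), let $\Psi$ be $\Theta$ followed by the embeddings of the flow for $E'$, taken in reverse order. Its target is then the initial pair, which presents $\cZ'$ by Lemma~\ref{start}.

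In both cases $\Psi$ is fully faithful and matches the point given by $z$ with the point given by $z'$. It is compatible, under restriction, with a fully faithful functor $\Psi_c$ on the fibers over $c$. By Lemma~\ref{summand}, $\db{Z}$ is a summand of the source of $\Psi_c$, and the target is an orthogonal sum $\db{Z'}\oplus\mathcal R$.

\emph{Step 3: $\Psi_c$ maps $\db{Z}$ into $\db{Z'}$.}

Let $\chi$ be a character of $G_\gamma$. The line bundle $\cO_\cZ(\chi)$ is indecomposable, since $\cZ$ is connected. Its image under $\Psi$ is therefore indecomposable, and lies in one of the two summands of the target. The support of its Koszul factorization contains $z_\gamma$, so the support of the image contains the point given by $z'$. Hence the image lies in $\db{\cZ'}$. Restricting to the fiber over $c$ gives
\[
\Psi_c(\cO_Z(\chi))\in\db{Z'}\quad\text{for all }\chi.
\]

Now let $F\in\db{Z}$. By full faithfulness and idempotent completeness, the component of $\Psi_c(F)$ in $\mathcal R$ is $\Psi_c(F_2)$ for a summand $F_2$ of $F$. By orthogonality, $\op{Hom}(\cO_Z(\chi),F_2[i])=0$ for all $\chi$ and $i$. Since $Z$ is the quotient of a quasi-affine scheme by the diagonalizable group $G_\gamma$, this forces $F_2=0$. This proves a). In case b) the same argument applies to $\Theta^{-1}$, so the functor is an equivalence.

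\emph{Step 4: points.}

Every fiber over $P$ satisfies condition ii of admissibility, and a general fiber satisfies condition i. Minimality holds over all of $P$ by Proposition~\ref{minflow}. So we may take $c$ to be the coefficient vector of the general point $z$. Then $z$ and $z'$ are smooth points of $Z$ and $Z'$ with trivial stabilizers.

The factorization corresponding to $\cO_z$ is supported on the orbit of $z_\gamma$. Each factor of $\Psi_c$ preserves the image of the support under $\pi$ and matches the marked points. So $\Psi_c(\cO_z)$ is supported at $z'$. It has endomorphism ring $\kappa$ and no negative self-extensions. By Lemma 4.5 of \cite{Huy}, it is a shift of $\cO_{z'}$.
\end{proof}

\begin{remark}\label{sharp}
The following examples show that part b) fails without balance, transversality, or either half of minimality. In each of them $S$ is a point.

\emph{Balance.} Let $g_1,g_2,g_3$ be general ternary quartics, and let $A$ be their Cayley configuration, with its splitting $\{e_1,e_2,e_3\}$. The splittings $\{e_1,e_2+e_3\}$ and $\{e_1+e_2,e_3\}$ give the smooth curves
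\[
\{g_1=x_0g_2+x_1g_3=0\},\qquad\{x_0g_1+x_1g_2=g_3=0\}
\]
in $\PP^2\times\PP^1$. They are isomorphic to the plane quartics $g_1=0$ and $g_3=0$. These are nonisomorphic curves of genus three, so they are not derived equivalent.

\emph{Transversality.} A general quintic threefold containing a coordinate plane has nodes on that plane. Its strict transform in the blowup of the plane is smooth. Both have trivial canonical class, and $E=E'$. Only one is smooth, so they are not derived equivalent.

\emph{Nefness.} Compare a general quartic surface with its strict transform in the blowup of a coordinate line. Their Euler numbers differ by four.

\emph{Ages.} A general surface of degree $7$ in $\PP(1,1,1,3)$ is a smooth stack with nef canonical class and one point of type $\frac13(1,1)$. Its strict transform in the toric resolution is a smooth minimal surface. Their orbifold Euler numbers differ by one.
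\end{remark}

\begin{remark}
The theorem does not settle the conjecture of Bondal, Orlov and Kawamata for all toric complete intersections. The birational map must come from a common Laurent polynomial, since this is what supplies the common model. We also make no claim about $K$-equivalent pairs which are not minimal over a common toric base.
\end{remark}

\end{document}
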